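\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Containments and resurgence of extremal ideals]{Containments and resurgence of extremal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extremal ideal $\E_q$ governs the containments that hold between powers of all squarefree monomial ideals with $q$ generators. We determine all triples $(q,s,t)$ with $\overline{\E_q^s}\subset \E_q^t$. In particular, the optimal Brian\c{c}on--Skoda exponent for these ideals is $q+1-\lceil 2\sqrt q\,\rceil$. We prove that the resurgence of $\E_q$ is $\frac12\lceil q/2\rceil$ for every $q\geq 11$, and that this formula fails for $q=10$. The asymptotic resurgence is much smaller, namely $\ln q+O(\ln\ln q)$. We also find, up to a factor $1+o(1)$ and uniformly in $t$, the first symbolic power contained in $\E_q^t$ and the first one contained in $\overline{\E_q^t}$.
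\end{abstract}

\maketitle

\section{Introduction}

This article compares three kinds of powers of a squarefree monomial ideal $I$ in a polynomial ring over a field $\kk$. They are the ordinary powers $I^t$, their integral closures $\overline{I^t}$, and the symbolic powers $I^{(t)}$. One always has $I^t\subset\overline{I^t}\subset I^{(t)}$. The \textit{containment problem} asks how much an exponent must be raised to reverse one of these inclusions.

Two general answers are classical. If $I$ has big height $h$, then $I^{(ht)}\subset I^t$ \cite{ELS,HH}. If $I$ has $q$ generators, then $\overline{I^{t+q-1}}\subset I^t$ by the Brian\c{c}on--Skoda theorem \cite{LS}. Finer information is recorded by the \textit{resurgence} of Bocci and Harbourne \cite{BH},
\[
\rho(I)=\sup\Big\{\frac st : I^{(s)}\not\subset I^t\Big\},
\]
and by the \textit{asymptotic resurgence} of Guardo, Harbourne and Van Tuyl \cite{GHV},
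\[
\rho_a(I)=\sup\Big\{\frac st : I^{(sr)}\not\subset I^{tr}\text{ for all } r\gg0\Big\}.
\]
For a given squarefree monomial ideal, $\rho_a(I)$ can be computed by linear programming \cite{DFMS,Vil}. The resurgence is harder to compute, since it depends on integer programs.

We look for the best containments that depend only on the number of generators. Write $[q]=\{1,\ldots,q\}$. The \textit{extremal ideal} of Cooper et al.\ \cite{CEF} is
\[
\E_q=(\varepsilon_1,\ldots,\varepsilon_q)\subset\kk[\,y_A:\emptyset\neq A\subset[q]\,],
\qquad \varepsilon_i=\prod_{A\ni i}y_A .
\]
Chau, Duval, Faridi, Holleben, Morey and \c{S}ega showed that the integral closures of powers and the symbolic powers of every squarefree monomial ideal with $q$ generators are controlled by those of $\E_q$ \cite[Theorems 3.3 and 4.4]{CDF}. Thus a containment holds for all such ideals exactly when it holds for $\E_q$. They treated small cases by computer and raised the containment problem for general $q$ \cite[Example 4.10 and Question 4.12]{CDF}.

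For integral closures we give a complete solution.

\begin{theorem}[Theorem \ref{closure} and Corollary \ref{BS}]\label{A}
Let $q,s,t\geq1$. Then $\overline{\E_q^s}\subset\E_q^t$ if and only if
\[
s\geq t+q+1-\min_{1\leq k\leq t}\Big(k+\Big\lceil\frac qk\Big\rceil\Big).
\]
Moreover, if $I$ is a squarefree monomial ideal of analytic spread $\ell$, then
\[
\overline{I^{\,t+\ell+1-\lceil2\sqrt\ell\,\rceil}}\subset I^t\quad\text{for all } t\geq1 .
\]
\end{theorem}

Next we compute the resurgence. The bound by the big height only gives $\rho(I)\leq q$. The true maximum is about a quarter of this.

\begin{theorem}[Theorem \ref{res} and Example \ref{basic}]\label{B}
If $q\geq11$, then
\[
\rho(\E_q)=\frac12\Big\lceil\frac q2\Big\rceil .
\]
Hence this number is the largest resurgence of a squarefree monomial ideal with at most $q$ generators. The formula fails for $q=10$.
\end{theorem}

The supremum in Theorem \ref{B} is attained at the second ordinary power, and high powers behave very differently. Let $\sigma(q,t)$ be the least $s$ with $\E_q^{(s)}\subset\E_q^t$, and let $\overline\sigma(q,t)$ be the least $s$ with $\E_q^{(s)}\subset\overline{\E_q^t}$. Throughout, $o(1)$ denotes a quantity that tends to $0$ as $q\to\infty$, uniformly in $t\geq2$.

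\begin{theorem}[Theorems \ref{asym}, \ref{sigmabar} and \ref{sigma}]\label{C}
We have
\begin{enumerate}
\item $\rho_a(\E_q)=\ln q+O(\ln\ln q)$;
\item $\displaystyle\overline\sigma(q,t)=(1+o(1))\,\frac{\ln q}{\ln\big(t/(t-1)\big)}$;
\item $\displaystyle\sigma(q,t)=(1+o(1))\Big(q\Big(1-\frac1t\Big)+t\ln\min\{q,t\}\Big)$.
\end{enumerate}
\end{theorem}

Theorem \ref{C} is asymptotic. We do not obtain exact formulas for the three quantities in it, and Theorem \ref{B} does not cover $q\leq10$.

The proofs rest on the description of the three powers by packing and covering programs, for which we refer to H\`a and Trung \cite{HT}. In that language, the logarithm in parts (1) and (2) of Theorem \ref{C} is the familiar gap between integral and fractional set covers, and we claim no novelty for the methods behind those two parts. Our peeling argument is an integer version of the greedy method of Lov\'asz \cite{Lov} and Chv\'atal \cite{Chv}; see \cite{BR} for its form for subadditive functions. The random construction is of the kind used by Alon \cite{Alo}. Theorems \ref{A} and \ref{B} and part (3) of Theorem \ref{C} concern integer packings, which the fractional theory does not control.

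Section 2 fixes notation and translates the problem into one about subadditive set functions. Section 3 treats integral closures of powers. The resurgence is computed in Section 4. Section 5 deals with the asymptotic resurgence and the thresholds $\sigma$ and $\overline\sigma$.

\section{Preliminaries}

In this section we set up the combinatorial model used in all the proofs. We write $\NN=\{0,1,2,\ldots\}$ and $H_m=1+\frac12+\cdots+\frac1m$. For $a\in\RR^q$ and $S\subset[q]$, put $a(S)=\sum_{i\in S}a_i$ and $|a|=a([q])$.

A \textbf{cost function} on $[q]$ is a map $c:2^{[q]}\to\NN$ with $c(\emptyset)=0$ such that
\[
c(S)\leq c(S\cup T)\leq c(S)+c(T)\quad\text{for all } S,T\subset[q].
\]
A \textbf{fractional packing} for $c$ is a vector $a\in\RR_{\geq0}^q$ with $a(S)\leq c(S)$ for every $S$. Its \textbf{size} is $|a|$. It is a \textbf{packing} if $a\in\NN^q$. Let $\nu(c)$ and $\nu^*(c)$ be the largest sizes of a packing and of a fractional packing, and let $\tau(c)=c([q])$.

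Decreasing the entries of a packing gives another packing. So $\nu(c)<t$ if and only if there is no packing of size exactly $t$. Since $c$ is monotone, the packing inequalities need only be checked on subsets of the support of $a$.

Let $I=(m_1,\ldots,m_q)\subset\kk[x_1,\ldots,x_n]$, where the $m_i$ are nonconstant squarefree monomials. We allow redundant and repeated generators, so an ideal with fewer than $q$ generators can also be written in this way. Put $A_k=\{i:x_k\mid m_i\}$. For $w\in\NN^n$, define
\[
c_w(S)=\min\Big\{\sum_{k\in C}w_k : C\subset[n],\ S\subset\bigcup_{k\in C}A_k\Big\}.
\]
This is a cost function. The following lemma restates the usual membership criteria \cite{HT}.

\begin{lemma}\label{member}
For all $t\geq1$,
\begin{enumerate}
\item $x^w\in I^{(t)}$ if and only if $\tau(c_w)\geq t$;
\item $x^w\in I^t$ if and only if $\nu(c_w)\geq t$;
\item $x^w\in\overline{I^t}$ if and only if $\nu^*(c_w)\geq t$.
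\end{enumerate}
If $I=\E_q$, then every cost function on $[q]$ has the form $c_w$.
\end{lemma}

\begin{proof}
The minimal primes of $I$ are the ideals $(x_k:k\in C)$, where $C$ is minimal with $\bigcup_{k\in C}A_k=[q]$. The ideal $I^{(t)}$ is the intersection of their $t$-th powers. This gives (1).

Now $x^w\in I^t$ if and only if some $a\in\NN^q$ with $|a|=t$ satisfies $a(A_k)\leq w_k$ for all $k$. By the description of integral closure through the Newton polyhedron \cite[Section 1.4]{HS}, the same criterion with $a\in\RR^q_{\geq0}$ characterizes membership in $\overline{I^t}$.

If $a(A_k)\leq w_k$ for all $k$ and $S\subset\bigcup_{k\in C}A_k$, then $a(S)\leq\sum_{k\in C}w_k$. Hence $a(S)\leq c_w(S)$. Conversely, if $a(S)\leq c_w(S)$ for all $S$, then $a(A_k)\leq c_w(A_k)\leq w_k$. This proves (2) and (3).

Finally, let $I=\E_q$ and let $c$ be a cost function. Give $y_A$ the exponent $w_A=c(A)$. Covering a nonempty set $S$ by itself shows that $c_w(S)\leq c(S)$. Monotonicity and subadditivity give the reverse inequality.
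\end{proof}

The lemma recovers the extremal property of $\E_q$ from \cite{CDF}. Any failure of a containment for $I$ is witnessed by a cost function, and so it is also a failure for $\E_q$. In particular, $\rho(I)\leq\rho(\E_q)$ and $\rho_a(I)\leq\rho_a(\E_q)$. We also obtain
\begin{equation}\label{thresholds}
\begin{split}
\sigma(q,t)&=1+\max\{\tau(c):\nu(c)<t\},\\
\overline\sigma(q,t)&=1+\max\{\tau(c):\nu^*(c)<t\},
\end{split}
\end{equation}
where $c$ ranges over the cost functions on $[q]$. Note that $\sigma(q,1)=1$ and that $\sigma(q,t)$ is nondecreasing in $q$.

\section{Integral closures of powers}

In this section we prove Theorem \ref{A}. Rounding a fractional packing down gives the usual Brian\c{c}on--Skoda theorem for monomial ideals. In the squarefree case several entries can be rounded up instead, provided that the total increase is less than one.

\begin{theorem}\label{closure}
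For $q,s,t\geq1$, we have $\overline{\E_q^s}\subset\E_q^t$ if and only if
\begin{equation}\label{condition}
s>t-k+q-\lceil q/k\rceil\quad\text{for every } k\in[t].
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{condition}, and let $a$ be a fractional packing of size $s$ for a cost function $c$. By Lemma \ref{member}, we must find a packing of size at least $t$. Put $b_i=\lfloor a_i\rfloor$. Then $b$ is a packing, so we may assume that $k=t-|b|$ is positive.

The numbers $d_i=b_i+1-a_i$ are positive. By \eqref{condition},
\[
\sum_{i=1}^qd_i=t-k+q-s\leq\Big\lceil\frac qk\Big\rceil-1<\frac qk .
\]
This sum is a positive integer, and hence $k<q$. Let $T$ consist of $k$ indices with the smallest values of $d_i$. By averaging, $d(T)<1$.

Let $b'$ be obtained from $b$ by adding one to each entry indexed by $T$. For every $S\subset[q]$,
\[
b'(S)\leq a(S)+d(T)<c(S)+1 .
\]
Since $b'(S)$ and $c(S)$ are integers, $b'$ is a packing. Its size is $t$.

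For the converse, fix $k\in[t]$ and define a cost function by
\[
c(S)=\Big\lceil\Big(1-\frac1k\Big)|S|\Big\rceil+
\begin{cases}t-k&\text{if } 1\in S,\\ 0&\text{if } 1\notin S.\end{cases}
\]
Take all entries equal to $1-1/k$, and add $t-k$ to the first. This is a fractional packing, so
\[
\nu^*(c)\geq t-k+q-\lceil q/k\rceil .
\]
It remains to show that $\nu(c)<t$.

Suppose that $a$ is a packing of size $t$. Then $a_1\leq t-k+1$, and $a_i\leq1$ for $i\neq1$. So the set $S=\{i\neq1:a_i=1\}$ has $t-a_1\geq k-1$ elements. If $|S|\geq k$, then a $k$-subset $S'$ of $S$ has $a(S')=k>k-1=c(S')$. If $|S|=k-1$, then
\[
a(S\cup\{1\})=t>t-1=c(S\cup\{1\}).
\]
Both cases are impossible. Thus $\overline{\E_q^s}\not\subset\E_q^t$ whenever \eqref{condition} fails for this $k$.
\end{proof}

We now pass from the number of generators to the analytic spread. We use the theorem of Bivi\`a-Ausina \cite{Biv} that the analytic spread of a monomial ideal is one more than the largest dimension of a compact face of its Newton polyhedron.

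\begin{corollary}\label{BS}
Let $I$ be a nonzero proper squarefree monomial ideal of analytic spread at most $\ell$, and put $\beta(\ell)=\ell+1-\lceil2\sqrt\ell\,\rceil$. Then
\[
\overline{I^{t+\beta(\ell)}}\subset I^t\quad\text{for all } t\geq1 .
\]
For $I=\E_\ell$ and every $t\geq\sqrt\ell$, the number $\beta(\ell)$ cannot be lowered.
\end{corollary}

\begin{proof}
Put $N=\lceil2\sqrt\ell\,\rceil$. For every $k\geq1$, the integer $k+\lceil\ell/k\rceil$ is at least $2\sqrt\ell$, and so it is at least $N$. Equality holds for $k=\lfloor N/2\rfloor$, since
\[
\lfloor N/2\rfloor\lceil N/2\rceil=\lfloor N^2/4\rfloor\geq\ell .
\]
This value of $k$ is at most $\lceil\sqrt\ell\,\rceil$. Therefore Theorem \ref{closure} gives the sharpness statement. It also gives the containment for ideals with at most $\ell$ generators.

In general, put $s=t+\beta(\ell)$ and let $x^w\in\overline{I^s}$. Let $P$ be the Newton polyhedron of $I$. Choose a coordinatewise minimal point $v\in P$ with $v\leq w/s$. The smallest face containing $v$ is compact. Indeed, otherwise it has a nonzero recession direction $u\geq0$, and $v-\epsilon u\in P$ for small $\epsilon>0$.

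This face has dimension at most $\ell-1$. By Carath\'eodory's theorem, $v$ is a convex combination of the exponent vectors of at most $\ell$ generators of $I$. If $J$ is the ideal that they generate, then $x^w\in\overline{J^s}\subset J^t\subset I^t$.
\end{proof}

\begin{remark}
The squarefree hypothesis is needed. For $I=(x_1^\ell,\ldots,x_\ell^\ell)$ with $\ell\geq2$, the monomial $(x_1\cdots x_\ell)^{\ell-1}$ lies in $\overline{I^{\ell-1}}$ but not in $I$. So the exponent $\ell-1$ is optimal for arbitrary monomial ideals.
\end{remark}

\section{Resurgence of extremal ideals}

In this section we prove Theorem \ref{B}. We start with the cost functions that give the lower bound.

\begin{example}\label{basic}
For $t\geq2$, let $c(S)=(t-1)\lceil|S|/t\rceil$. A vector $a\in\NN^q$ of size $t$ has at most $t$ nonzero entries, so its support costs $t-1$. Thus $\nu(c)<t$, and
\begin{equation}\label{lower}
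\sigma(q,t)>(t-1)\lceil q/t\rceil .
\end{equation}
Taking $t=2$ gives $\rho(\E_q)\geq\frac12\lceil q/2\rceil$ for all $q$. Taking $t=3$ and $q=10$ gives $\rho(\E_{10})\geq\frac83>\frac52$.
\end{example}

For upper bounds, we cover $[q]$ by repeatedly removing a cheap subset. The next two lemmas supply these subsets and deal with the last few elements. In both, $t\geq2$ and $c$ is a cost function on $[q]$ with $\nu(c)<t$.

\begin{lemma}\label{peel}
Let $U\subset[q]$ have $p$ elements, where $1\leq p\leq t$. Then $U$ has a nonempty subset $S$, say with $j$ elements, such that
\begin{enumerate}
\item $c(S)\leq t-1$;
\item $\displaystyle c(S)\leq\frac{jt}{p}+j-1-\frac{j^2}{p}$;
\item if $p=t$, then $c(S)\leq j-1\leq j(1-1/t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=\alpha p+r$ with $0\leq r<p$. Let $a$ be supported on $U$, with $r$ entries equal to $\alpha+1$ and the other $p-r$ entries equal to $\alpha$. Since $|a|=t$, this is not a packing. So some nonempty $S\subset U$ has $c(S)\leq a(S)-1$. This proves (1) and (3). For (2), note that
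\[
a(S)\leq j\alpha+\min\{j,r\}=\frac{jt}p+\min\{j,r\}-\frac{jr}p\leq\frac{jt}p+j-\frac{j^2}p .\qedhere
\]
\end{proof}

\begin{lemma}\label{small}
If $|U|\leq2$, then $c(U)\leq t-1$. If $|U|=3$, then $c(U)\leq(4t-2)/3$.
\end{lemma}

\begin{proof}
Suppose that $|U|\leq2$ and $c(U)\geq t$. Then $\sum_{i\in U}c(\{i\})\geq t$. Choose integers $0\leq a_i\leq c(\{i\})$ for $i\in U$ with sum $t$. They form a packing, which is a contradiction.

Now suppose that $|U|=3$ and $c(U)>(4t-2)/3$. In particular, $c(U)\geq t$. For $i\in U$, put $p_i=c(U\setminus\{i\})$ and $l_i=\max\{0,t-p_i\}$. Subadditivity gives
\[
c(\{i\})+p_i\geq c(U)\quad\text{and}\quad p_i+p_j\geq c(U)\quad(i\neq j).
\]
The first inequality shows that $l_i\leq c(\{i\})$. The second shows that $\sum_ip_i\geq\frac32c(U)>2t-1$, and so $\sum_ip_i\geq2t$.

It follows that $\sum_il_i\leq t$. This is clear if at most one $l_i$ is positive. If exactly two are positive, the sum is at most $2t-c(U)\leq t$. If all three are positive, it equals $3t-\sum_ip_i\leq t$.

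Since also $\sum_ic(\{i\})\geq t$, there are integers $l_i\leq a_i\leq c(\{i\})$ with sum $t$. They satisfy $a(U\setminus\{i\})=t-a_i\leq p_i$ and $a(U)=t\leq c(U)$. So they form a packing of size $t$, again a contradiction.
\end{proof}

We first record a containment that holds for all $q$ and $t$.

\begin{proposition}\label{general}
Let $I$ be a squarefree monomial ideal with at most $q$ generators, and let $t\geq2$. Then $I^{(s)}\subset I^t$ whenever
\[
s>q\Big(1-\frac1t\Big)+tH_{\min\{q,t\}}+1 .
\]
\end{proposition}

\begin{proof}
Let $\nu(c)<t$. Put $\delta_i=t/i+1$ for $i\leq t$, and $\delta_i=1-1/t$ for $i>t$. This sequence is nonincreasing.

Let $U$ have $m\geq1$ elements. Applying Lemma \ref{peel} to a subset of $U$ with $\min\{m,t\}$ elements gives a nonempty $S\subset U$ with $c(S)\leq|S|\delta_m$. Since $c(U)\leq c(S)+c(U\setminus S)$, induction on $m$ yields $c(U)\leq\delta_1+\cdots+\delta_m$. Hence
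\[
\tau(c)\leq\sum_{i=1}^q\delta_i\leq q\Big(1-\frac1t\Big)+tH_{\min\{q,t\}}+1 .
\]
Now apply Lemma \ref{member}.
\end{proof}

To reach the exact range of $q$ in Theorem \ref{B}, we need to lose less on the last twelve elements.

\begin{lemma}\label{potential}
Let $t\geq4$ and $\nu(c)<t$. Put $\gamma_3=t/2$, and for $i\geq4$ put
\[
\gamma_i=\begin{cases}\dfrac{t}{\min\{i,12\}}+\dfrac12&\text{if } i\leq t,\\[3mm]
1-\dfrac1t&\text{if } i>t.\end{cases}
\]
For $m\geq2$, let $g(m)=t-1+\sum_{i=3}^m\gamma_i$. Then $c(U)\leq g(|U|)$ whenever $|U|\geq2$. Moreover, $g(12)<3t+1$.
\end{lemma}

\begin{proof}
We use induction on $m=|U|$. The cases $m=2,3$ follow from Lemma \ref{small}, since $(4t-2)/3\leq3t/2-1=g(3)$.

Let $m\geq4$. Apply Lemma \ref{peel} to a subset of $U$ with $p$ elements, where $p=t$ if $m>t$, and $p=\min\{m,12\}$ otherwise. Let $S$ be the resulting set and put $j=|S|$. We claim that
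\begin{equation}\label{rate}
c(S)\leq j\gamma_m .
\end{equation}
If $m>t$, this is Lemma \ref{peel}(3). If $m\leq t$, it follows from Lemma \ref{peel}(2) and the inequality $j-1-j^2/p\leq j/2$. The latter holds because the quadratic $j^2-pj/2+p$ has negative discriminant for $1\leq p\leq12$.

The sequence $(\gamma_i)_{i\geq3}$ is nonincreasing. So if $m-j\geq2$, then \eqref{rate} and induction give
\[
c(U)\leq j\gamma_m+g(m-j)\leq g(m).
\]
If $m-j=0$, then $c(U)\leq t-1\leq g(m)$ by Lemma \ref{peel}(1).

Suppose that $m-j=1$. Then $c(U)\leq c(S)+t-1$ by Lemma \ref{small}. So it suffices to show that $c(S)\leq\Gamma$, where $\Gamma=\gamma_3+\cdots+\gamma_m$. There are three cases.
\begin{itemize}
\item If $t\leq6$, then $\Gamma\geq\gamma_3+\gamma_4=\frac{3t}4+\frac12\geq t-1\geq c(S)$.
\item If $t\geq7$ and $m\geq6$, then $\Gamma\geq t\big(\frac12+\frac14+\frac15+\frac16\big)>t>c(S)$.
\item If $t\geq7$ and $m\in\{4,5\}$, then $p=m$, and Lemma \ref{peel}(2) gives $c(S)\leq(1-\frac1m)t$. On the other hand, $\Gamma\geq\frac34t$ for $m=4$ and $\Gamma\geq\frac{19}{20}t$ for $m=5$.
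\end{itemize}
This completes the induction.

It remains to estimate $g(12)$. For $t\geq12$,
\[
g(12)=t\Big(H_{12}-\frac13\Big)+\frac72<2.77\,t+3.5<3t+1 .
\]
For $4\leq t\leq11$,
\[
g(12)=t\Big(H_t-\frac13\Big)+\frac{t-5}2+(12-t)\Big(1-\frac1t\Big).
\]
The following table lists these values, rounded up to one decimal place.
\[
\begin{array}{c|cccccccc}
t&4&5&6&7&8&9&10&11\\ \hline
g(12)&12.5&15.4&18.2&21.2&24.1&27.2&30.3&33.5
\end{array}
\]
Each of them is less than $3t+1$.
\end{proof}

We are now ready to compute the resurgence.

\begin{theorem}\label{res}
For every $q\geq1$, we have $\sigma(q,2)=\lceil q/2\rceil+1$. For every $q\geq11$, we have $\rho(\E_q)=\frac12\lceil q/2\rceil$.
\end{theorem}

\begin{proof}
Both lower bounds were obtained in Example \ref{basic}.

Let $\nu(c)<2$. By Lemma \ref{peel}(3), any set with at least two elements contains a singleton of cost $0$ or a pair of cost at most $1$. Every singleton costs at most $1$. Induction gives $c(U)\leq\lceil|U|/2\rceil$ for all $U$. This proves the first assertion.

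For the second, recall that $\sigma(q,t)$ is nondecreasing in $q$. Replacing an odd $q$ by $q+1$, we may assume that $q\geq12$ is even. By \eqref{thresholds}, it suffices to prove that
\begin{equation}\label{goal}
\tau(c)\leq\frac{qt}4\quad\text{whenever } t\geq2\text{ and }\nu(c)<t .
\end{equation}
The case $t=2$ has just been proved.

Let $t=3$. We claim that $c(U)\leq\frac23(|U|+2)$ for all $U$. For $|U|\leq2$, this follows from Lemma \ref{small}. Any larger set has a nonempty subset $S$ with $c(S)\leq\frac23|S|$, by Lemma \ref{peel}(3). So the claim follows by induction, and
\[
\tau(c)\leq\Big\lfloor\frac{2(q+2)}3\Big\rfloor .
\]
The right side equals $9$ for $q=12$ and $10$ for $q=14$. It is at most $3q/4$ for $q\geq16$. Hence \eqref{goal} holds.

Let $t\geq4$. In the notation of Lemma \ref{potential}, we have $\gamma_i\leq(t-1)/4$ for all $i\geq13$. Indeed, $1-1/t\leq(t-1)/4$ for $t\geq4$, and $t/12+1/2\leq(t-1)/4$ for $t\geq13$. Therefore
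\[
\tau(c)\leq g(q)<3t+1+\frac{(q-12)(t-1)}4=\frac{qt}4+1-\frac{q-12}4 .
\]
If $q=12$, then the integer $\tau(c)$ is at most $3t$. If $q\geq14$, then $\tau(c)<qt/4+1/2$. Since $qt/4\in\frac12\NN$, this again gives \eqref{goal}.
\end{proof}

\begin{remark}
The first assertion says that $I^{(\lceil q/2\rceil+1)}\subset I^2$ for every squarefree monomial ideal with $q$ generators. This does not extend to all radical ideals. The ideal of twelve points in \cite{DST} has three generators and satisfies $I^{(3)}\not\subset I^2$.
\end{remark}

\section{Asymptotic resurgence of extremal ideals}

In this section we prove Theorem \ref{C}. For $t\geq2$, put
\[
\lambda(t)=\ln\frac t{t-1},\qquad\text{so that}\qquad t-1\leq\frac1{\lambda(t)}\leq t .
\]
We begin with a random construction of cost functions whose fractional packings are small.

\begin{lemma}\label{random}
Let $q$ be sufficiently large and put $L=\ln q$. For every integer $t$ with $2\leq t\leq L+1$, there is a cost function $c$ on $[q]$ with
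\[
\nu^*(c)<t\quad\text{and}\quad\tau(c)>\frac{L-3\ln L}{\lambda(t)} .
\]
\end{lemma}

\begin{proof}
Put
\[
k=\Big\lfloor\frac{L-3\ln L}{\lambda(t)}\Big\rfloor,\qquad r=k(k+1),\qquad n=tr-1 .
\]
For large $q$, we have $2\leq k\leq L(L+1)$. Choose $r$-subsets $e_1,\ldots,e_q$ of $[n]$ independently and uniformly at random. Let $m_i=\prod_{v\in e_i}x_v$, and let $c=c_w$ for $w=(1,\ldots,1)$.

A fractional packing $a$ satisfies $r|a|=\sum_{v\in[n]}a(A_v)\leq n$. Hence $\nu^*(c)\leq n/r<t$.

Fix a $k$-subset $K$ of $[n]$. Since $n-k=r(t-1/k)$, the probability that $e_i$ avoids $K$ is
\begin{align*}
\prod_{j=0}^{k-1}\Big(1-\frac r{n-j}\Big)
&\geq\Big(1-\frac1{t-1/k}\Big)^k\\
&\geq\Big(1-\frac1t\Big)^k\Big(1-\frac1k\Big)^k\geq\frac{L^3}{4q} .
\end{align*}
So the probability that some $k$-subset meets every $e_i$ is at most $n^k\exp(-L^3/4)$. As $k\ln n=O(L^2\ln L)$, this is less than one for large $q$. For a choice in which no $k$-subset meets every $e_i$, we have $\tau(c)\geq k+1$.
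\end{proof}

\begin{theorem}\label{asym}
For all $q$, we have $\rho_a(\E_q)\leq H_q$. For all sufficiently large $q$, we have $\rho_a(\E_q)\geq\ln q-3\ln\ln q-1$.
\end{theorem}

\begin{proof}
If $\E_q^{(sr)}\not\subset\E_q^{tr}$ for all large $r$, then Proposition \ref{general} gives $sr\leq q+trH_q+1$. Letting $r\to\infty$ gives $s/t\leq H_q$.

For the lower bound, take $c$ from Lemma \ref{random} with $t=\lceil L\rceil$, and put $s=\tau(c)$. For every $r\geq1$, the cost function $rc$ satisfies $\tau(rc)=sr$ and $\nu(rc)\leq r\nu^*(c)<tr$. Thus $\E_q^{(sr)}\not\subset\E_q^{tr}$, and
\[
\rho_a(\E_q)\geq\frac st>(L-3\ln L)\Big(1-\frac1t\Big)\geq L-3\ln L-1 .\qedhere
\]
\end{proof}

We now estimate the two thresholds, starting with the one for integral closures.

\begin{theorem}\label{sigmabar}
For all $q\geq1$ and $t\geq2$, we have
\[
\overline\sigma(q,t)<\frac{\ln q}{\lambda(t)}+2t+1 .
\]
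Moreover, $\overline\sigma(q,t)=(1+o(1))\ln q/\lambda(t)$.
\end{theorem}

\begin{proof}
Let $\nu^*(c)<t$, and put $U=\{i:c(\{i\})>0\}$. Then $\tau(c)=c(U)$, so we may assume that $U\neq\emptyset$. Every fractional packing is supported on $U$. Put $\theta=\nu^*(c)$. By linear programming duality, there are numbers $z_S\geq0$, indexed by the nonempty subsets of $U$, such that
\[
\sum_{S\ni i}z_S\geq1\quad(i\in U),\qquad\sum_Sz_Sc(S)=\theta .
\]
Each of these subsets costs at least one. Hence $T=\sum_Sz_S$ satisfies $1\leq T\leq\theta<t$. Also $c(\{i\})\leq\theta$, because $c(\{i\})$ times the $i$-th unit vector is a packing.

Choose
\[
N=\Big\lceil\frac{T\ln q}{t\lambda(t)}\Big\rceil
\]
subsets independently, each being $S$ with probability $z_S/T$. Since $(1-1/T)^T\leq(1-1/t)^t$, a given element of $U$ is left uncovered with probability at most $1/q$. Cover each remaining element by its singleton. The expected total cost is at most
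\[
\frac{N\theta}T+\theta\leq\frac\theta t\cdot\frac{\ln q}{\lambda(t)}+2\theta<\frac{\ln q}{\lambda(t)}+2t .
\]
By subadditivity this bounds $\tau(c)$, and the first assertion follows from \eqref{thresholds}. As $1/\lambda(t)\geq t/2$, it gives the upper estimate in the second assertion.

For $t\leq L=\ln q$, the lower estimate follows from Lemma \ref{random}. For $t>L$, apply that lemma with $t_0=\lceil\sqrt L\,\rceil$ in place of $t$. Multiply the resulting cost function $c$ by $j=\lfloor t/t_0\rfloor$. Then $\nu^*(jc)<jt_0\leq t$, while
\[
\tau(jc)>j(t_0-1)(L-3\ln L)=(1-o(1))\,tL .
\]
Since $t\geq1/\lambda(t)$, this completes the proof.
\end{proof}

For ordinary powers, the obstructions in Example \ref{basic} and Lemma \ref{random} can be placed on disjoint sets of generators. Together they match Proposition \ref{general}.

\begin{theorem}\label{sigma}
We have
\[
\sigma(q,t)=(1+o(1))\Big(q\Big(1-\frac1t\Big)+t\ln\min\{q,t\}\Big).
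\]
\end{theorem}

\begin{proof}
Put $M=q(1-1/t)+t\ln\min\{q,t\}$ and $L=\ln q$. Since $H_m\leq1+\ln m$, Proposition \ref{general} gives $\sigma(q,t)\leq M+t+2$. If $t\leq\sqrt q$, then $M\geq q/2$. If $t>\sqrt q$, then $M\geq tL/2$. In both cases $t+2=o(1)M$, which proves the upper estimate.

If $t\leq q/L^2$, then $t\ln t\leq q/L$, and the lower estimate follows from \eqref{lower}. Assume that $t>q/L^2$, and put
\[
q_2=\lfloor q/L\rfloor,\quad q_1=q-q_2,\quad t_1=\lceil\sqrt q\,\rceil,\quad t_2=t-t_1 .
\]
Split $[q]$ into sets $U_1$ and $U_2$ with $q_1$ and $q_2$ elements. By Example \ref{basic}, there is a cost function $c_1$ on $U_1$ with
\[
\nu(c_1)<t_1,\qquad\tau(c_1)\geq q_1(1-1/t_1)=(1-o(1))\,q .
\]
By Theorem \ref{sigmabar}, there is a cost function $c_2$ on $U_2$ with
\[
\nu^*(c_2)<t_2,\qquad\tau(c_2)\geq(1-o(1))(t_2-1)\ln q_2=(1-o(1))\,tL .
\]
Define $c(S)=c_1(S\cap U_1)+c_2(S\cap U_2)$. A packing for $c$ restricts to packings for $c_1$ and $c_2$, so $\nu(c)<t$. Finally,
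\[
\tau(c)\geq(1-o(1))(q+tL)\geq(1-o(1))M ,
\]
and the assertion follows from \eqref{thresholds}.
\end{proof}

Theorems \ref{res} and \ref{asym} show that $\rho(\E_q)/\rho_a(\E_q)$ is asymptotic to $q/(4\ln q)$. The second-order term of the asymptotic resurgence remains open.

\begin{question}
Does $\big(\ln q-\rho_a(\E_q)\big)/\ln\ln q$ converge as $q\to\infty$, and if so, to what limit?
\end{question}

\end{document}
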